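\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Recoherences of two interacting spins: bounds for all states and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the entanglement of two interacting spins of magnitude $s$ in a magnetic field. For every pure state, the purity of one spin averaged over a unit of time is at most a constant times a power of the maximum of the Husimi function, uniformly in $s$. The averaged entanglement entropy is at least a fixed fraction of the Wehrl entropy, minus a constant. A lasting recoherence thus requires localization on a Planck cell. We then show that the classical motion before the Ehrenfest time controls recoherences in every later time window. For coherent states launched from a uniformly chaotic set of positive measure, the mean purity over any window of length $T$ is $O(1/L)$, where $L=\min(T,\ln s)$, and the mean entropy is at least of order $L$. Both orders are optimal for windows no longer than the Ehrenfest time. Nothing is assumed about the spectrum or the rest of phase space. Recoherences also become rare on twisting invariant tori as $s\to\infty$.
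\end{abstract}

\maketitle

Each part of a closed quantum system loses coherence as it becomes entangled with the other. If the parts are finite the coherence can come back, and such an event is called a recoherence. Let $\psi$ be a pure state of two subsystems of dimension $d$, and let $p_1\geq p_2\geq\dots$ be the eigenvalues of the reduced density matrix $\rho_1$. The purity and the entanglement entropy are
\begin{equation}
P(\psi)=\sum_jp_j^2,\qquad \E(\psi)=-\sum_jp_j\ln p_j .
\end{equation}
The normalized linear and von Neumann entropies are $\delta=d(1-P)/(d-1)$ and $\delta_N=\E/\ln d$. In particular $1-\delta\leq P$.

The relation between these quantities and classical chaos was studied by Zurek and Paz \cite{zp} and by Furuya {\it et al.} \cite{furuya}. Novaes \cite{novaes} simulated two spins of magnitude $15$, starting from three coherent states. He found strong recoherences for the regular initial conditions and none for the chaotic one. He also suggested that states with a less localized Husimi function should be less likely to recohere.

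The initial growth of entanglement is by now well understood. There are semiclassical formulas for the purity \cite{jacquod,zpr,ra,ssr} and the entropy \cite{lp}, theorems for quadratic Hamiltonians \cite{bhy,dph}, and rigorous descriptions of unstable wave packets for logarithmic times \cite{cr,taboada}. Kumari and Ghose \cite{kg} proved that states close to a spin coherent state are weakly entangled. Late times have been treated numerically, through eigenvector statistics and random matrices \cite{bl,dk,tmd}, and by sums over complex trajectories without error bounds \cite{ssr}. General equilibration theorems \cite{lpsw,sf,rpa} apply to late times, but they need information on the energy gaps. To our knowledge, neither the suggestion about localization nor the late-time suppression of recoherences by chaos has been proved.

Here we prove quantitative forms of both for the Hamiltonian of Ref.~\cite{novaes}, which goes back to Feingold and Peres \cite{fp}:
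\begin{equation}\label{H}
H=S_1^z+S_2^z+\frac{\lambda}{s}S_1^xS_2^x,\qquad U_t=e^{-{\rm i}Ht}.
\end{equation}
Both spins have magnitude $s$, so $d=2s+1$. The coupling $\lambda>0$ is arbitrary and fixed, which keeps the classical limit fixed. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\lambda$ unless we say otherwise, and never on $s$.

Section I collects short-time estimates for coherent states. Section II shows that weak entanglement forces localization, for arbitrary states. Section III bounds the recoherences in arbitrary time windows, and section IV summarizes the results and their limits.

\section{Coherent packets ($t\lesssim\ln s$)}

The phase space is $\Sigma=S^2\times S^2\subset\mathbb{R}^6$, with points $X=(\vec n_1,\vec n_2)$ and $\vec n_i=(x_i,y_i,z_i)$. The classical energy is $h=z_1+z_2+\lambda x_1x_2$. Its flow $\Phi_t$ is given by
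\begin{equation}\label{flow}
\dot x_1=-y_1,\qquad \dot y_1=x_1-\lambda x_2z_1,\qquad \dot z_1=\lambda x_2y_1,
\end{equation}
and the same equations with $1\leftrightarrow2$. The flow preserves the normalized area measure $\mu$. Its tangent map $M_t(X)$ is symplectic, so the singular values come in reciprocal pairs and $\|M_t\|\geq1$.

Let $|X\rangle$ be the product of spin coherent states pointing along $\vec n_1$ and $\vec n_2$. The measure $\nu=d^2\mu$ counts Planck cells: $\int|X\rangle\langle X|\,d\nu=1$, and a ball of radius $r/\sqrt s$ has $\nu$-measure at most $Cr^4$. The Husimi function of a unit vector is $Q_\psi(X)=|\langle X|\psi\rangle|^2$. It satisfies $Q_\psi\leq1$ and $\int Q_\psi\,d\nu=1$.

Along a trajectory $\Phi_tX=(\vec n_1(t),\vec n_2(t))$ define
\begin{equation}
\vec D_i=\frac{\vec S_i-s\vec n_i(t)}{\sqrt s},\qquad N_i=s-\vec n_i(t)\cdot\vec S_i,\qquad N=N_1+N_2 .
\end{equation}
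The operator $N_i$ has eigenvalues $0,\dots,2s$, and $\vec D_i^{\,2}=1+2N_i$. The two lemmas of this section adapt the standard fluctuation method \cite{hepp,rs} to our needs.

\begin{lemma}\label{packet}
Let $O$ be the identity or a product of at most two components of $\vec D_1,\vec D_2$. Then $\|OU_t|X\rangle\|\leq Ce^{C|t|}$ and
\begin{equation}\label{decay}
|\langle Y|OU_t|X\rangle|\leq\frac{Ce^{C|t|}}{(1+s|Y-\Phi_tX|^2)^{3}} .
\end{equation}
For $0\leq t\leq1$ and every vector $\varphi$, with $O$ centred on the trajectory of $X$,
\begin{equation}\label{bessel}
\int|\langle\varphi|OU_t|X\rangle|^2\,d\nu(X)\leq C\|\varphi\|^2 .
\end{equation}
\end{lemma}

\pf Up to a scalar, $H=H_0(t)+\lambda D_1^xD_2^x$, where
\[
H_0(t)=S_1^z+S_2^z+\lambda x_2(t)S_1^x+\lambda x_1(t)S_2^x .
\]
This operator generates the rotations (\ref{flow}), so $\partial_tN+{\rm i}[H_0,N]=0$.

Each component of $\vec D_i$ changes $N$ by at most one. On the eigenspace $N=j$ it has norm at most $C\sqrt{1+j}$. Indeed, the ladder operators about $\vec n_i$ have matrix elements at most $\sqrt{2s(1+j)}$ there, and $N_i/\sqrt s\leq\sqrt{2N_i}$. Decomposing a vector $v$ into eigenspaces of $N$, we get for each integer $k\geq1$
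\[
|\langle v|[D_1^xD_2^x,(1+N)^{2k}]|v\rangle|\leq C_k\|(1+N)^kv\|^2 .
\]
Since $N|X\rangle=0$ at $t=0$, Gronwall's inequality gives $\|(1+N)^4U_t|X\rangle\|\leq e^{C|t|}$. Hence $\|(1+N)^3OU_t|X\rangle\|\leq Ce^{C|t|}$.

In the state $|Y\rangle$ the observable $N$ is a sum of two independent binomial variables, with mean $\bar N=s|Y-\Phi_tX|^2/2$. By Chernoff's bound, $N\leq\bar N/2$ has probability at most $e^{-\bar N/8}$. Therefore $\|(1+N)^{-3}|Y\rangle\|\leq C(1+\bar N)^{-3}$, and (\ref{decay}) follows from the Cauchy--Schwarz inequality.

For $0\leq t\leq1$ the right side of (\ref{decay}) has bounded $\nu$-integral in either variable. Schur's test and the resolution of the identity then give (\ref{bessel}). \done

\begin{lemma}\label{disp}
There is a constant $\kappa>0$ with $\|M_t\|\leq e^{\kappa|t|}$ such that, for $0\leq t\leq T_s:=(\ln d)/(4\kappa)$ and all $X,Y$,
\begin{equation}\label{dispersive}
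|\langle Y|U_t|X\rangle|^2\leq\frac{C}{\|M_t(X)\|},
\end{equation}
\begin{equation}\label{early}
P(U_t|X\rangle)\geq\frac{c}{\|M_t(X)\|^2},\qquad \E(U_t|X\rangle)\leq2\ln\|M_t(X)\|+C .
\end{equation}
\end{lemma}

We call $T_s$ the Ehrenfest time; its prefactor will play no role.

\pf Write $D=(\vec D_1,\vec D_2)$. The Heisenberg operators $\vec S_i/s$ satisfy (\ref{flow}) exactly, because the products involve different spins. So $U_t^\dagger DU_t$ satisfies the linearization of (\ref{flow}) in $\mathbb{R}^6$, with a source equal to $s^{-1/2}$ times products of two of its components. Lemma \ref{packet} bounds this source on $|X\rangle$. At $t=0$ the components of $D$ normal to $\Sigma$ annihilate $|X\rangle$, and each unit tangential component has mean zero and variance $1/2$. Duhamel's formula gives, for every unit vector $e\in\mathbb{R}^6$,
\[
\|e\cdot D\,U_t|X\rangle\|\leq|M_t^{T}e|+Ce^{\kappa t}/\sqrt s .
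\]
Here $\kappa$ is chosen to exceed all the exponential rates met so far. Put $r=1/\|M_t\|$. For $t\leq T_s$ we have $e^{2\kappa t}\leq\sqrt d\leq2\sqrt s$, so $e^{\kappa t}/\sqrt s\leq2r$. Thus
\begin{equation}\label{var}
\|e\cdot D\,U_t|X\rangle\|\leq|M_t^{T}e|+Cr .
\end{equation}

It follows that $1+2\langle N_1\rangle\leq C\|M_t\|^2$. By Markov's inequality $\rho_1$ has weight at least $1/2$ on a subspace of dimension at most $1+2\langle N_1\rangle$. Its entropy is at most that of the geometric distribution of mean $\langle N_1\rangle$, which is at most $1+\ln(1+\langle N_1\rangle)$. These two facts give (\ref{early}).

If $|Y-\Phi_tX|>1/2$, then (\ref{dispersive}) follows from (\ref{decay}). Otherwise choose a unit vector $e=(\vec e_1,\vec e_2)$ tangent to $\Sigma$ at $\Phi_tX$ with $|M_t^Te|=r$. By symmetry assume $|\vec e_1|^2\geq1/2$, and put
\[
O=e\cdot D=(\vec e_1\cdot\vec S_1+\vec e_2\cdot\vec S_2)/\sqrt s .
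\]
In the state $|Y\rangle$ the two terms are independent. The first takes values spaced by at least $(2s)^{-1/2}$. Its law is binomial with parameter in $[1/4,3/4]$, so each value has probability at most $C/\sqrt s$. Summing over these values,
\[
\langle Y|(r^2+O^2)^{-1}|Y\rangle\leq\frac{C}{\sqrt s}\left(\frac1{r^2}+\frac{\sqrt s}{r}\right)\leq\frac Cr .
\]
By (\ref{var}), the mean of $r^2+O^2$ in $U_t|X\rangle$ is at most $Cr^2$. The Cauchy--Schwarz inequality now gives (\ref{dispersive}). \done

\section{Entanglement and localization (arbitrary states)}

Let $W(\psi)=-\int Q_\psi\ln Q_\psi\,d\nu$ be the Wehrl entropy. Localization is known to limit entanglement:
\begin{equation}\label{known}
P(\psi)\geq\int Q_\psi^2\,d\nu,\qquad \E(\psi)\leq W(\psi).
\end{equation}
These follow from the Berezin--Lieb inequality \cite{lieb,wehrl} for $\rho_1$, since $Q_\psi$ is bounded by its marginal $\langle\vec n_1|\rho_1|\vec n_1\rangle$. No converse can hold at a single instant, because a product state may be spread over a number of cells that grows with $s$. Our first result is that a converse holds after averaging over one unit of time.

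\begin{theorem}\label{inverse}
Let $\gamma=1/125$. For every $s$ and every unit vector $\psi$,
\begin{eqnarray}
\int_0^1P(U_t\psi)\,dt&\leq&C\int Q_\psi^{1+\gamma}\,d\nu\ \leq\ C(\max Q_\psi)^\gamma,\label{T1a}\\
\int_0^1\E(U_t\psi)\,dt&\geq&\frac\gamma2\,W(\psi)-C.\label{T1b}
\end{eqnarray}
\end{theorem}

So if the purity exceeds $p$ during a fraction $\tau$ of a unit interval, then $\psi$ has squared overlap at least $c(p\tau)^{1/\gamma}$ with some coherent state, however large the spins are. This is a rigorous counterpart, for a closed nonlinear system, of the selection of coherent states by decoherence \cite{zhp}. In form, (\ref{T1a}) resembles the refined Strichartz inequalities for dispersive equations \cite{bourgain}.

The proof writes the purity as an oscillatory integral over pairs of trajectories. The integrand oscillates rapidly unless the two trajectories have nearly the same $x_1(t)$ or nearly the same $x_2(t)$. We first show that this confines the second trajectory to a few cells.

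\begin{lemma}\label{jet}
Let $\mathcal J(X)\in\mathbb{R}^{15}$ list the derivatives of orders $0,\dots,14$ of $x_1(\Phi_tX)$ at $t=0$. For all $w\in\mathbb{R}^{15}$ and $r>0$,
\begin{equation}\label{cells}
\nu\{X:\ |\mathcal J(X)-w|_\infty\leq r/\sqrt s\}\leq Cr^4 .
\end{equation}
The same holds with $x_2$ in place of $x_1$.
\end{lemma}

\pf Let ${\rm ord}$ denote the order of vanishing at $t=0$. We claim that ${\rm ord}\,z_i\leq4$ on every trajectory. Suppose $z_1(0)=0$. At $t=0$ we then have $x_1^2+y_1^2=1$, $\dot x_1=-y_1$ and $\dot y_1=x_1$, so ${\rm ord}\,x_1+{\rm ord}\,y_1\leq1$. If $(x_2,y_2)\neq0$ at $t=0$, then ${\rm ord}\,x_2\leq1$. Otherwise $z_2(0)=\pm1$, and the equation $\ddot x_2+x_2=\lambda x_1z_2$ gives ${\rm ord}\,x_2=2+{\rm ord}\,x_1$. In both cases $\dot z_1=\lambda x_2y_1$ has order at most $3$. This proves the claim for $z_1$, and $z_2$ is symmetric.

Now take a solution of the linearized equations that is tangent to $\Sigma$. Write the variation of $\vec n_i$ as $(\xi_i,-\dot\xi_i,\zeta_i)$. Then
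\[
\ddot\xi_1+\xi_1=\lambda(z_1\xi_2+x_2\zeta_1),\qquad z_i\zeta_i=y_i\dot\xi_i-x_i\xi_i .
\]
If its initial value lies in the kernel of the differential of $\mathcal J$, then $\xi_1=O(t^{15})$. The displayed relations and the claim give successively
\[
\zeta_1=O(t^{10}),\qquad \xi_2=O(t^6),\qquad \zeta_2=O(t).
\]
So the initial value is zero, and $\mathcal J$ is an immersion.

By compactness, $\Sigma$ is covered by finitely many sets on which $|\mathcal J(X)-\mathcal J(X')|\geq c|X-X'|$. The set in (\ref{cells}) meets each of them in a set of diameter at most $Cr/\sqrt s$. \done

We also use two published facts.

(i) {\it Uniform finiteness} \cite{gab,vdd}. Consider a family of subsets of $[0,1]$ defined by fixed polynomial inequalities in finitely many real parameters and finitely many functions of $(t,Z)$. Assume these functions are real analytic near $[0,1]\times\Sigma^2$. Then the number of connected components is bounded, uniformly in $Z\in\Sigma^2$ and in the parameters.

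(ii) {\it The sublevel estimate} \cite{ccw}. If a smooth real function satisfies $|a^{(j)}|\geq r$ on an interval, with $j\geq1$, then the part of that interval where $|a|\leq\ell$ has length at most $C_j(\ell/r)^{1/j}$.

\begin{lemma}\label{core}
Let $\beta=1/122$. For every unit vector $\psi$,
\[
\int_0^1P(U_t\psi)\,dt\leq C(\max Q_\psi)^\beta .
\]
\end{lemma}

\pf Take a second copy of the system, marked by primes, and let $F$ exchange the two copies of spin $1$. Put $\Psi_t=U_t\psi\otimes U_t\psi$. For $Z=(X,X')$ put $Z_t=U_t|X\rangle\otimes U_t|X'\rangle$ and $dZ=d\nu(X)d\nu(X')$. The swap identity \cite{ekert} reads
\begin{equation}\label{swap}
P(U_t\psi)=\langle\Psi_t|F|\Psi_t\rangle=\int f(t,Z)\,\langle Z_0|\Psi_0\rangle\,dZ,\qquad f(t,Z)=\langle\Psi_t|F|Z_t\rangle .
\end{equation}
A direct computation gives $H+H'-F(H+H')F=\lambda AB$, where
\[
A=(S_1^x-S_1^{x\prime})/\sqrt s,\qquad B=(S_2^x-S_2^{x\prime})/\sqrt s .
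\]
Hence $\dot f=-{\rm i}\lambda\langle\Psi_t|FAB|Z_t\rangle$.

Split $A=a+\tilde A$ and $B=b+\tilde B$, with classical parts
\[
a(t)=\sqrt s\,[x_1(\Phi_tX)-x_1(\Phi_tX')],\qquad b(t)=\sqrt s\,[x_2(\Phi_tX)-x_2(\Phi_tX')],
\]
and fluctuations $\tilde A=D_1^x-D_1^{x\prime}$ and $\tilde B=D_2^x-D_2^{x\prime}$. Let $f_A$, $f_B$ and $f_{AB}$ be obtained from $f$ by inserting $\tilde A$, $\tilde B$ and $\tilde A\tilde B$ to the right of $F$. Then
\begin{equation}\label{ode}
ab\,f=\frac{\rm i}{\lambda}\dot f-af_B-bf_A-f_{AB}.
\end{equation}
Put $g=|f|+|f_A|+|f_B|+|f_{AB}|$. Applying (\ref{bessel}) in each tensor factor, we get
\begin{equation}\label{g}
\int g(t,Z)^2\,dZ\leq C\qquad(0\leq t\leq1).
\end{equation}

{\it Integration by parts.} Fix $\ell\geq1$. For each $Z$ define
\[
\Gamma=\left\{t\in(0,1):\ |a|>\ell,\ \ |b|>\ell,\ \ \left|\frac{d}{dt}\frac1{ab}\right|<\frac1\ell\right\},\qquad
\chi(t)=\min\{1,\ \ell\,{\rm dist}(t,\mathbb{R}\setminus\Gamma)\}.
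\]
Let $\theta=\chi/(ab)$ on $\Gamma$ and $\theta=0$ elsewhere. This function is Lipschitz and vanishes at $t=0$ and $t=1$. It satisfies $|\dot\theta|\leq2/\ell$ and $|\theta|(|a|+|b|+1)\leq3/\ell$. Multiplying (\ref{ode}) by $\theta$ and integrating by parts gives $|\int_0^1\chi f\,dt|\leq(C/\ell)\int_0^1g\,dt$. Therefore
\[
\left|\int_0^1f\,dt\right|\leq C\int_0^1\left({\bf 1}_{\{\chi<1\}}+\ell^{-1}\right)g\,dt .
\]
Let $\mathbb{E}$ be the average over $Z$ with the probability measure $|\langle Z_0|\Psi_0\rangle|^2dZ=Q_\psi(X)Q_\psi(X')\,dZ$. From (\ref{swap}), (\ref{g}) and the Cauchy--Schwarz inequality in $(t,Z)$,
\begin{equation}\label{CS}
\left(\int_0^1P(U_t\psi)\,dt\right)^2\leq C\,\mathbb{E}\,\big|\{t\in[0,1]:\chi<1\}\big|+\frac{C}{\ell^2}.
\end{equation}

{\it The exceptional times.} Let $\tau_a$ and $\tau_b$ be the lengths of the subsets of $[0,1]$ where $|a|\leq\ell$ and $|b|\leq\ell$. The flow is analytic, so by (i) all the sets of times that follow have boundedly many components.

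Consider an interval on which $|a|,|b|>\ell$ but the third condition in $\Gamma$ fails. There $1/(ab)$ is monotone, with slope at least $1/\ell$ in modulus and values in $(-\ell^{-2},\ell^{-2})$. The interval thus has length at most $2/\ell$. Also, each component of $\Gamma$ contributes at most $2/\ell$ to $\{\chi<1\}$. Hence
\begin{equation}\label{bad}
\big|\{t\in[0,1]:\chi<1\}\big|\leq\tau_a+\tau_b+C/\ell .
\end{equation}

Set $r=\ell^{15}$ and $q=\max Q_\psi$. By (i) and (ii), the times at which $|a|\leq\ell$ and $|a^{(j)}|>r$ for some $1\leq j\leq14$ have total length at most $C/\ell$. At the other times with $|a|\leq\ell$ we have
\[
|\mathcal J(\Phi_tX')-\mathcal J(\Phi_tX)|_\infty\leq r/\sqrt s .
\]
For fixed $t$ and $X$ this event has probability at most $Cqr^4$, by Lemma \ref{jet} and the invariance of $\nu$. So $\mathbb{E}\tau_a\leq C(q\ell^{60}+1/\ell)$, and likewise for $\tau_b$. With $\ell=q^{-1/61}$, the right side of (\ref{CS}) is at most $Cq^{1/61}$. \done

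\noindent{\it Proof of Theorem \ref{inverse}.} Write $Q=Q_\psi$. For $0<\eta\leq1$ define the Husimi mass above the level $\eta$, and the part of the state below that level, by
\[
m(\psi,\eta)=\int_{Q>\eta}Q\,d\nu,\qquad \psi^\eta=\int_{Q\leq\eta}|X\rangle\langle X|\psi\rangle\,d\nu .
\]
The map $\varphi\mapsto\langle X|\varphi\rangle$ is an isometry into $L^2(\nu)$. Its adjoint is a contraction, so $\|\psi-\psi^\eta\|^2\leq m(\psi,\eta)$.

Extend $P={\rm Tr}\rho_1^2$ to unnormalized vectors. Then $P^{1/4}$ is the Schatten $4$-norm of the coefficient matrix, so $\|\varphi\|_*=[\int_0^1P(U_t\varphi)\,dt]^{1/4}$ is a norm. By homogeneity, Lemma \ref{core} says that
\[
\|\varphi\|_*^4\leq C\|\varphi\|^{4-2\beta}\max_Y|\langle Y|\varphi\rangle|^{2\beta}.
\]
Split $\psi^\eta=\sum_{k\geq0}\psi_k$ by restricting the integral to the sets $2^{-k-1}<Q\leq\min(\eta,2^{-k})$. Let $m_k\leq1$ be their Husimi masses. Then $\|\psi_k\|^2\leq m_k$, and (\ref{decay}) at $t=0$ gives $|\langle Y|\psi_k\rangle|^2\leq C2^{-k}$. Thus $\|\psi_k\|_*^4\leq Cm_k2^{-k\beta}$. Since $\gamma<\beta$, the triangle and H\"older inequalities give
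\begin{equation}\label{low}
\|\psi^\eta\|_*^4\leq C\sum_km_k2^{-k\gamma}\leq C\int_{Q\leq\eta}Q^{1+\gamma}\,d\nu\leq C\eta^\gamma .
\end{equation}
Taking $\eta=1$ proves (\ref{T1a}).

For real $n\geq1$ put $\sigma_n=\sum_{j\leq n}p_j$. Since $p_j\leq1/j$,
\begin{equation}\label{tail}
\E\geq\sum_jp_j\ln j=\int_0^\infty(1-\sigma_{e^u})\,du .
\end{equation}
The number $\sigma_n(\varphi)^{1/2}$ is the maximum of $\|\Pi\varphi\|$ over projections $\Pi$ of rank at most $n$ on spin $1$. It is subadditive, and it is bounded both by $\|\varphi\|$ and by $[nP(\varphi)]^{1/4}$. Hence
\begin{equation}\label{sigma}
\sigma_n(U_t\psi)^{1/2}\leq m(\psi,\eta)^{1/2}+[nP(U_t\psi^\eta)]^{1/4}.
\end{equation}
Both $\sigma_n$ and $m$ are at most $1$, so this implies $\sigma_n\leq m+2[nP(U_t\psi^\eta)]^{1/4}$. Take $n=e^u$ and $\eta=e^{-2u/\gamma}$, and use (\ref{low}):
\[
\int_0^1\sigma_{e^u}(U_t\psi)\,dt\leq m(\psi,e^{-2u/\gamma})+Ce^{-u/4}.
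\]
Insert this in (\ref{tail}). Since $W(\psi)=\int_0^\infty[1-m(\psi,e^{-v})]\,dv$, we obtain (\ref{T1b}). \done

The same estimates bound the time spent at low entropy. Define
\begin{equation}\label{R}
R(\psi,\eta)=\int Q\min\{1,(Q/\eta)^\gamma\}\,d\nu=\gamma\int_0^1m(\psi,\eta v)\,v^{\gamma-1}dv .
\end{equation}
Given $u\geq0$, take $\eta_u=e^{-2(1+u)/\gamma}$ and $n=\eta_u^{-\gamma}$. We have $\E\geq(1-\sigma_n)\ln n$, so $\E\leq u$ implies $\sigma_n\geq1/2$. Raise (\ref{sigma}) to the fourth power, integrate in time and use (\ref{low}). Together with (\ref{T1a}), this gives
\begin{equation}\label{unit}
\int_0^1P(U_t\psi)\,dt\leq CR(\psi,1),\qquad
\big|\{t\in[0,1]:\E(U_t\psi)\leq u\}\big|\leq CR(\psi,\eta_u).
\end{equation}

For eigenstates the time average is trivial. Solving (\ref{flow}) for equilibria shows that the critical values of $h$ are $0$, $\pm2$ and, when $\lambda>1$, $\pm(\lambda+1/\lambda)$.

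\begin{corollary}
Let $H\psi=s\epsilon\psi$ with $\|\psi\|=1$, where $\epsilon$ is at distance at least $\Delta>0$ from the critical values. Then $P(\psi)\leq C_\Delta s^{-\gamma/2}$. In particular $\delta_N\geq\gamma/2-C_\Delta/\ln d$ for every such eigenstate, regular or chaotic.
\end{corollary}

\pf By (\ref{T1a}) and $\E\geq-\ln P$, it suffices to show that $Q_\psi(X)\leq C_\Delta/\sqrt s$. If $|h(X)-\epsilon|>\Delta/2$, this follows from $\|[H-sh(X)]|X\rangle\|\leq C\sqrt s$. Otherwise the classical speed at $X$ is bounded below. So $|\Phi_tX-X|\geq c_\Delta|t|$ for $|t|\leq t_0$, where $t_0\leq1$ depends only on $\lambda$ and $\Delta$. The Fourier transform of $(1-|t|/t_0)_+/t_0$ is nonnegative and equals $1$ at the origin. The spectral theorem and (\ref{decay}) give
\[
Q_\psi(X)\leq\frac1{t_0}\int_{-t_0}^{t_0}|\langle X|U_t|X\rangle|\,dt\leq\frac{C_\Delta}{\sqrt s}.
\]
\done

\section{Recoherences and chaos (arbitrary times)}

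Fix a measurable set $G\subset\Sigma$ of initial conditions with $\mu(G)>0$. It need not be invariant. For a time interval $I$ and a function $f$ of the state, write
\[
\langle f\rangle_I=\frac1{\mu(G)|I|}\int_I\int_Gf(U_t|X\rangle)\,d\mu(X)\,dt .
\]
The interval may lie anywhere on the time axis and may depend on $s$ in any way. In this section constants may also depend on $\mu(G)$.

We call $G$ uniformly chaotic if there are $K,\Lambda>0$ such that
\begin{equation}\label{chaos}
\|M_t(X)\|\geq K^{-1}e^{\Lambda t}\qquad(X\in G,\ t\geq0).
\end{equation}
As $K\to\infty$ and $\Lambda\to0$, such sets exhaust the points with a positive Lyapunov exponent.

\begin{theorem}\label{chaotic}
Assume (\ref{chaos}). For every $s$, every interval $I$ and every $u\geq0$, with $L=\min(|I|,\ln d)$,
\begin{equation}\label{T2}
\langle P\rangle_I\leq\frac CL,\qquad
\big\langle{\bf 1}_{\{\E\leq u\}}\big\rangle_I\leq\frac{C(1+u)}{L},\qquad
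\langle\E\rangle_I\geq cL-1 .
\end{equation}
The constants depend only on $\lambda$, $K$, $\Lambda$ and $\mu(G)$.
\end{theorem}

In each Ehrenfest time, then, a chaotic packet spends on average only a bounded time with $P\geq1/2$. Over any window longer than $\ln d$, including the infinite-time average, we have $\langle\delta\rangle\geq1-C/\ln d$ and $\langle\delta_N\rangle\geq c-1/\ln d$.

The first and third bounds have the optimal order when $1\leq|I|\leq T_s$. Indeed, for $I=[0,T]$, (\ref{early}) gives $\langle P\rangle_I\geq c/T$ and $\langle\E\rangle_I\leq CT$. The same is true of arbitrarily late windows, because $U_t$ returns arbitrarily close to the identity. This also shows that recoherences cannot be excluded altogether.

For general $G$, the relevant classical quantity is
\[
\varepsilon(T)=\frac1{\mu(G)T}\int_0^T\int_G\frac{d\mu(X)\,dt}{\|M_t(X)\|}\ \leq1 .
\]

\begin{theorem}\label{criterion}
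For every $G$ of positive measure and $1\leq T\leq T_s$,
\begin{equation}\label{T3}
c\,\varepsilon(T)^2\ \leq\ \sup_{|I|\geq T}\langle P\rangle_I\ \leq\ C\,\varepsilon(T)^{\gamma/8}.
\end{equation}
Hence $\lim_{T\to\infty}\limsup_{s\to\infty}\sup_{|I|\geq T}\langle P\rangle_I=0$ if and only if $\varepsilon(T)\to0$.
\end{theorem}

Neither proof follows a packet to late times. The idea is that if many evolved packets $U_t|X\rangle$, with $t\in I$, overlap the same cell, then they must overlap each other. Their mutual overlaps depend only on time differences and on the starting points in $G$, so Lemma \ref{disp} controls them. Technically this is an almost-orthogonality argument \cite{stein}, in the spirit of Kato's smoothing estimates \cite{kato}.

\begin{lemma}\label{window}
Let $I$ be any interval of length $T\leq T_s$, and let $0<\eta\leq1$.

(a) Under (\ref{chaos}), $\langle m(\cdot,\eta)\rangle_I\leq C[1+\ln(1/\eta)]/T$.

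(b) If $T^{-1}\int_0^T\|M_t(X)\|^{-1}dt\leq\vartheta$ for all $X\in G$, then $\mu(G)\langle m(\cdot,\eta)\rangle_I\leq C\sqrt\vartheta/\eta$, with $C$ depending only on $\lambda$.
\end{lemma}

\pf Fix $Y\in\Sigma$. For $t\in I$ let
\[
\Omega_t=\{X\in G:\ |\langle Y|U_t|X\rangle|^2>\eta\}.
\]
The resolution of the identity gives $\nu(\Omega_t)\leq1/\eta$. Let $V_Y$ send a vector $\varphi$ to the function $\langle X|U_{-t}|\varphi\rangle$, regarded as an element of $L^2(dt\,d\nu)$ on the set $\{t\in I,\ X\in\Omega_t\}$. Since $d\mu(X)d\nu(Y)=d\nu(X)d\mu(Y)$,
\begin{equation}\label{dual}
\int_I\int_Gm(U_t|X\rangle,\eta)\,d\mu\,dt=\int\big\|V_Y|Y\rangle\big\|^2d\mu(Y)\leq\sup_Y\|V_YV_Y^\dagger\| .
\end{equation}

The operator $V_YV_Y^\dagger$ consists of blocks $\mathcal K(t,t'):L^2(\Omega_{t'})\to L^2(\Omega_t)$ with kernels $\langle X|U_{t'-t}|X'\rangle$. Each block is a unitary operator composed with contractions, so its norm is at most $1$. Also $\mathcal K(t',t)=\mathcal K(t,t')^\dagger$. For $t'\geq t$, (\ref{dispersive}) bounds the Hilbert--Schmidt norm:
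\begin{equation}\label{HS}
\|\mathcal K(t,t')\|_{\rm HS}^2\leq\frac C\eta\int_{\Omega_{t'}}\frac{d\nu(X')}{\|M_{t'-t}(X')\|}.
\end{equation}

In case (a) it follows that $\|\mathcal K(t,t')\|\leq\min\{1,C\eta^{-1}e^{-\Lambda|t-t'|/2}\}$. Schur's test in the time variable gives
\[
\|V_YV_Y^\dagger\|\leq2\int_0^\infty\min\{1,C\eta^{-1}e^{-\Lambda\tau/2}\}\,d\tau\leq C[1+\ln(1/\eta)] .
\]
In case (b), integrate (\ref{HS}) first over $t\leq t'$ and then over $t'$. This gives $\|V_YV_Y^\dagger\|_{\rm HS}^2\leq CT^2\vartheta/\eta^2$. Both claims now follow from (\ref{dual}). \done

\noindent{\it Proof of Theorem \ref{chaotic}.} Let $I=[t_0,t_1]$ and $I^-=[t_0-1,t_1]$. Apply (\ref{unit}) to the state $U_\tau|X\rangle$ and integrate over $\tau\in I^-$. Every $t\in I$ is then counted with weight one, so
\begin{equation}\label{slide}
|I|\langle P\rangle_I\leq C|I^-|\langle R(\cdot,1)\rangle_{I^-},\qquad
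|I|\big\langle{\bf 1}_{\{\E\leq u\}}\big\rangle_I\leq C|I^-|\langle R(\cdot,\eta_u)\rangle_{I^-}.
\end{equation}
The interval $I^-$ is covered by at most $C(1+|I|/\ln d)$ intervals of length $T_s$. Lemma \ref{window}(a) and (\ref{R}) give
\[
|I^-|\langle R(\cdot,\eta)\rangle_{I^-}\leq C(1+|I|/\ln d)\,[1+\ln(1/\eta)] .
\]
This proves the first two bounds in (\ref{T2}). By the second, $\E>u$ holds with probability at least $1/2$ whenever $0\leq u\leq L/(2C)-1$. This gives the third. \done

\noindent{\it Proof of Theorem \ref{criterion}.} The lower bound follows by taking $I=[0,T]$ and using (\ref{early}) and Jensen's inequality.

For the upper bound write $\varepsilon=\varepsilon(T)$. Let $G'\subset G$ be the set where $T^{-1}\int_0^T\|M_t\|^{-1}dt\leq\sqrt\varepsilon$. By Markov's inequality $\mu(G\setminus G')\leq\sqrt\varepsilon\,\mu(G)$. On $G\setminus G'$ use $R\leq1$. On $G'$ use $R(\psi,1)\leq\eta^\gamma+m(\psi,\eta)$ and Lemma \ref{window}(b), with $\eta=\varepsilon^{1/8}$. On every interval of length $T$, the mean of $R(\cdot,1)$ is then at most
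\[
\varepsilon^{1/2}+\varepsilon^{\gamma/8}+C\varepsilon^{1/8}\leq C\varepsilon^{\gamma/8}.
\]
If $|I|\geq T\geq1$, then $I^-$ is covered by at most $3|I|/T$ such intervals. The first inequality in (\ref{slide}), which does not use (\ref{chaos}), completes the proof. \done

Theorem \ref{criterion} shows that exponential instability is not needed to suppress recoherences. The shear of regular motion is enough, and we can verify this for (\ref{H}) with no dynamical hypothesis.

\begin{corollary}
Let $0<\lambda<1$ and $\lambda\neq3/5,\,4/5$. There is a set $G$ of positive measure, made of invariant tori near the minimum of $h$, such that $\sup_{|I|\geq T_s}\langle1-\delta\rangle_I\to0$ as $s\to\infty$.
\end{corollary}

\pf Near the south poles use canonical coordinates with $z_i=-1+r_i^2/2$ and $x_i=q_i\sqrt{1-r_i^2/4}$, where $r_i^2=q_i^2+p_i^2$. Up to terms of degree six,
\[
h=-2+\tfrac12(r_1^2+r_2^2)+\lambda q_1q_2-\tfrac\lambda8\,q_1q_2(r_1^2+r_2^2).
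\]
The normal modes $q_\pm=(q_1\pm q_2)/\sqrt2$ have frequencies $\omega_\pm=\sqrt{1\pm\lambda}$. Our conditions on $\lambda$ exclude resonances of order at most four. There are no cubic terms, so the quartic Birkhoff normal form is the angular average of the last term. In the actions $J_\pm$ it equals
\[
-\frac\lambda{32}\Big(1+\frac3{\omega_+^2}\Big)J_+^2+\frac\lambda{32}\Big(1+\frac3{\omega_-^2}\Big)J_-^2+{\rm const}\cdot J_+J_- .
\]
The diagonal coefficients have opposite signs, so the Hessian is nondegenerate.

Under these two conditions the KAM theorem, in P\"oschel's smooth form \cite{poschel}, provides smooth coordinates $(\phi,\omega)$ and a compact set $\mathcal C$ of positive measure such that the flow on $\mathbb{T}^2\times\mathcal C$ is $(\phi,\omega)\mapsto(\phi+\omega t,\omega)$. Let $G$ be the union of the tori over the density points of $\mathcal C$. At such points this identity can be differentiated in $\omega$, which gives $\|M_t\|\geq ct$ on $G$. Hence $\varepsilon(T)\leq C\ln(1+T)/T$, and (\ref{T3}) with $T=T_s$ gives the result. \done

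\section{Summary}

For two interacting spins of equal magnitude we have reversed the inequalities (\ref{known}), up to constants and exponents, by averaging over one unit of time. A state can remain weakly entangled only if it has a component on a Planck cell. This proves the suggestion of Ref.~\cite{novaes} for all pure states and all couplings. It also gives an entropy of order $\ln s$ for every eigenstate away from the critical energies.

We then carried short-time dispersion over to arbitrary time windows. Chaotic initial conditions recohere for at most a fraction $O(1/\ln s)$ of any long window, and their mean entropy in it is a fixed fraction of the maximum. In general, recoherences become rare exactly when the mean of $\|M_t\|^{-1}$ tends to zero. Twisting tori meet this condition, so the contrast between regular and chaotic packets seen at $s=15$ is not the dividing line as $s\to\infty$.

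The results have some limits. The exponent $\gamma$ is not optimized and the constants are not computed, so we make no numerical prediction at $s=15$. The bounds of section III are averages over sets of positive measure and do not address a single periodic orbit. That the chaotic sea of (\ref{H}) has positive measure is supported by published numerical work \cite{fp,novaes} but is not proved here; only Theorem \ref{chaotic} needs it. Finally, for very long windows random-matrix arguments suggest a mean purity of order $1/s$, which our method does not reach.

\begin{thebibliography}{99}
\bibitem{zp} W. H. Zurek and J. P. Paz, Phys. Rev. Lett. {\bf 72}, 2508 (1994).
\bibitem{furuya} K. Furuya, M. C. Nemes and G. Q. Pellegrino, Phys. Rev. Lett. {\bf 80}, 5524 (1998).
\bibitem{novaes} M. Novaes, Ann. Phys. (N.Y.) {\bf 318}, 308 (2005); quant-ph/0510162.
\bibitem{jacquod} Ph. Jacquod, Phys. Rev. Lett. {\bf 92}, 150403 (2004).
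\bibitem{zpr} M. \v{Z}nidari\v{c} and T. Prosen, Phys. Rev. A {\bf 71}, 032103 (2005).
\bibitem{ra} A. D. Ribeiro and R. M. Angelo, Phys. Rev. A {\bf 85}, 052312 (2012).
\bibitem{ssr} M. V. Scherer, L. F. Santos and A. D. Ribeiro, arXiv:2601.15986.
\bibitem{lp} A. Lerose and S. Pappalardi, Phys. Rev. A {\bf 102}, 032404 (2020).
\bibitem{bhy} E. Bianchi, L. Hackl and N. Yokomizo, J. High Energy Phys. 03 (2018) 025.
\bibitem{dph} G. De Palma and L. Hackl, SciPost Phys. {\bf 12}, 021 (2022).
\bibitem{cr} M. Combescure and D. Robert, Asymptot. Anal. {\bf 14}, 377 (1997).
\bibitem{taboada} R. Taboada, arXiv:2602.22834.
\bibitem{kg} M. Kumari and S. Ghose, Phys. Rev. A {\bf 99}, 042311 (2019).
\bibitem{bl} J. N. Bandyopadhyay and A. Lakshminarayan, Phys. Rev. E {\bf 69}, 016201 (2004).
\bibitem{dk} R. Demkowicz-Dobrza\'nski and M. Ku\'s, Phys. Rev. E {\bf 70}, 066216 (2004).
\bibitem{tmd} C. M. Trail, V. Madhok and I. H. Deutsch, Phys. Rev. E {\bf 78}, 046211 (2008).
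\bibitem{lpsw} N. Linden, S. Popescu, A. J. Short and A. Winter, Phys. Rev. E {\bf 79}, 061103 (2009).
\bibitem{sf} A. J. Short and T. C. Farrelly, New J. Phys. {\bf 14}, 013063 (2012).
\bibitem{rpa} J. Riddell, N. Pagliaroli and \'A. M. Alhambra, arXiv:2206.07541.
\bibitem{fp} M. Feingold and A. Peres, Physica D {\bf 9}, 433 (1983).
\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{rs} I. Rodnianski and B. Schlein, Commun. Math. Phys. {\bf 291}, 31 (2009).
\bibitem{lieb} E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{wehrl} A. Wehrl, Rep. Math. Phys. {\bf 16}, 353 (1979).
\bibitem{zhp} W. H. Zurek, S. Habib and J. P. Paz, Phys. Rev. Lett. {\bf 70}, 1187 (1993).
\bibitem{bourgain} J. Bourgain, Int. Math. Res. Not. {\bf 1998}, 253 (1998).
\bibitem{gab} A. M. Gabrielov, Funct. Anal. Appl. {\bf 2}, 282 (1968).
\bibitem{vdd} L. van den Dries, Bull. Amer. Math. Soc. {\bf 15}, 189 (1986).
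\bibitem{ccw} A. Carbery, M. Christ and J. Wright, J. Amer. Math. Soc. {\bf 12}, 981 (1999).
\bibitem{ekert} A. K. Ekert {\it et al.}, Phys. Rev. Lett. {\bf 88}, 217901 (2002).
\bibitem{stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Ch. VII.
\bibitem{kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).
\bibitem{poschel} J. P\"oschel, Commun. Pure Appl. Math. {\bf 35}, 653 (1982).
\end{thebibliography}

\end{document}
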